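# Ramsey quantifiers over infinite words: undecidability and logspace elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergsträßer, Ganardi, Lin and Zetzsche showed that the Ramsey quantifier can be eliminated from regular relations on finite words in logarithmic space. They left infinite words as a major open problem. We settle it for each of their three classes of relations: arbitrary, transitive and co-transitive.

For arbitrary and for transitive ω-regular relations, the infinite clique problem is $\Pi^0_1$-complete. Hardness holds already for partial orders given by deterministic safety automata. For co-transitive, topologically open or countable ω-regular relations, the quantifier can be eliminated in logarithmic space, which extends the finite-word theorem. Our lower bound also settles an open problem on finite words: separability of automatic relations by recognizable relations is undecidable.

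## 1. Introduction

A relation on finite words is *regular*, or *automatic*, if a finite automaton reading its components synchronously recognizes it. A relation on infinite words is *ω-regular* if a nondeterministic Büchi automaton (NBA) does so. Both classes are effectively closed under first-order definitions, and emptiness is decidable.

An *infinite clique* of a binary relation $E$ is a sequence $x_1,x_2,\dots$ of pairwise distinct elements with $(x_i,x_j)\in E$ for all $i<j$. For $R\subseteq\Sigma^\omega\times\Sigma^\omega\times\Gamma^\omega$, put
$$R_c=\{(x,y):(x,y,c)\in R\},\qquad \mathrm{Ram}(R)=\{c: R_c\text{ has an infinite clique}\}.$$
*Eliminating the Ramsey quantifier* means computing an automaton for $\mathrm{Ram}(R)$. A tuple of parameters is treated as one word $c$ over a product alphabet. As in [4], automata are given by their lists of transitions. The case without parameters, $|\Gamma|=1$, is the *infinite clique problem*.

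An instance of *recurrent reachability* consists of an ω-regular relation $E$, an ω-regular set $L$ and an ultimately periodic word $x_1$. The question is whether $x_1$ starts a sequence $x_1,x_2,\dots$, with repetitions allowed, such that $(x_i,x_j)\in E$ for all $i<j$ and $x_i\in L$ infinitely often.

A relation $E\subseteq \Sigma^\omega\times\Sigma^\omega$ is *co-transitive* if its complement is transitive. A *safety automaton* is a Büchi automaton with possibly missing transitions and all states accepting. It recognizes a closed set in the product topology.

### Previous results

**Finite words.** Rubin [13] proved that the Ramsey quantifier preserves regularity. The infinite clique problem is NL-complete, as follows from Barceló, Hong, Le, Lin and Niskanen [2]. Bergsträßer, Ganardi, Lin and Zetzsche [4, Theorem 2.2] gave elimination in logarithmic space.

**Infinite words.** Kuske [9] asked whether the existence of large cliques in ω-automatic graphs is decidable, and whether Rubin's theorem extends to them. The conclusion of [4] names Ramsey quantifiers over ω-regular relations, and recurrent reachability over transitive ones, as major open problems.

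Special cases have been solved. For complements of equivalence relations, Löding and Spinrath [11] decided the infinite clique problem in doubly exponential time. Bergsträßer and Ganardi [3, Theorem 5] improved this to NL-completeness. Elimination is also possible in linear integer and real arithmetic [5].

The existence of an infinite *path* is known to be undecidable, by using the one-step relation of a machine; see [10] and, for infinite words, [7]. Such relations are not transitive, and these reductions do not apply to cliques.

**Separability.** A binary relation is *recognizable*, or *monadically decomposable*, if it is a finite union of products of regular languages. Barceló, Figueira and Morvan [1] studied whether, given regular relations $E_1,E_2$, some recognizable relation contains $E_1$ and is disjoint from $E_2$. They showed this equivalent to *regular colourability*: does an automatic graph have a proper colouring with finitely many regular colour classes? They proved undecidability when the number of products or colours is a fixed $k\ge2$. The unrestricted problems were left open; see also [12, Open Problem VII.1.10].

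### New results

**Theorem 1.**

- **(a)** The infinite clique problem for ω-regular relations is $\Pi^0_1$-complete. Hardness holds for partial orders given by deterministic safety automata. It also holds for undirected ω-regular graphs.
- **(b)** Recurrent reachability is $\Pi^0_1$-complete, both for arbitrary and for transitive ω-regular relations. Well-foundedness of ω-regular partial orders is $\Sigma^0_1$-complete.
- **(c)** It is $\Pi^0_1$-hard to decide whether an undirected ω-regular graph has an uncountable clique. The same holds for cliques of size continuum.
- **(d)** There is a fixed ω-regular $R$, with every $R_c$ a strict partial order, such that membership of periodic words in $\mathrm{Ram}(R)$ is undecidable. In particular, $\mathrm{Ram}(R)$ is not ω-regular.

**Theorem 2.** From an NBA for $R\subseteq\Sigma^\omega\times\Sigma^\omega\times\Gamma^\omega$ one can compute in logarithmic space an NBA $\mathcal B$ with $L(\mathcal B)\subseteq \mathrm{Ram}(R)$, such that
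$$c\in L(\mathcal B)\iff c\in\mathrm{Ram}(R)$$
whenever $R_c$ is co-transitive, open or countable. For each of these three classes, the infinite clique problem is NL-complete.

Finite words padded with $\bot^\omega$ give countable relations, so Theorem 2 contains [4, Theorem 2.2]. Its co-transitive case extends [3, Theorem 5] by dropping symmetry and allowing parameters. By Theorem 1(a), "co-transitive" cannot be replaced by "transitive", nor "open" by "closed".

**Corollary 3.** Deciding whether an ω-regular quasi-order is a well-quasi-order is NL-complete for deterministic parity automata and PSPACE-complete for NBAs.

**Theorem 4.** On finite words, the following problems are $\Sigma^0_1$-complete:

1. whether an automatic partial order has chains of bounded size;
2. whether an automatic graph has cliques of bounded size;
3. regular colourability;
4. separability of two regular relations by a recognizable relation.

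All the undecidability results come from Lemma 5. It turns any length-preserving regular relation into a regular *partial order* whose chains are as long as the walks of the original relation.

Its nested blocks resemble the tree encodings used for MSO+U in [6], although we use no result about that logic. The upper bounds combine Büchi's Ramsey factorizations with the combs of [4, 10] and the mixing of two words along a factorization, as in [8]. Detecting cliques by small patterns of runs follows [3, 4].

## 2. Turning walks into chains

Let $T\subseteq\Lambda^+\times\Lambda^+$ be regular and length-preserving. A *walk with $n$ steps* is a sequence $\gamma_0,\dots,\gamma_n$ with $(\gamma_i,\gamma_{i+1})\in T$ for all $i<n$.

Take two new letters $\bullet$ and $\circ$. A *list* is a word
$$u=\sigma_1\gamma_1\,\sigma_2\gamma_2\cdots\sigma_\ell\gamma_\ell,\qquad \ell\ge1,\quad \gamma_k\in\Lambda^+,\quad \sigma_k\in\{\bullet,\circ\},\quad\sigma_1=\bullet .$$
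Its $k$-th *entry* is $u(k)=\gamma_k$. We divide $\{1,\dots,\ell\}$ into intervals, the *blocks* of $u$, by starting a new block at each $k$ with $\sigma_k=\bullet$.

For lists $u,v$, write $u\prec v$ if the following hold.

- **(P1)** The lists have equally many entries, and $|u(k)|=|v(k)|$ for all $k$.
- **(P2)** Every block of $u$ is a union of at least two blocks of $v$.
- **(P3)** For every block $B$ of $u$, let $B'$ and $B''$ be the first and second blocks of $v$ inside $B$. Then $u(k)=v(k)$ for all $k\in B'$, and $(u(k),v(k))\in T$ for all $k\in B''$.

Condition (P3) says nothing about the third and later blocks inside $B$.

**Lemma 5.** The relation $\prec$ is a length-preserving, effectively regular strict partial order. Moreover:

- **(a)** If $u_0\prec\dots\prec u_n$, then some entry in the first block of $u_0$ starts a walk with $n$ steps.
- **(b)** If $\gamma_0,\dots,\gamma_n$ is a walk, there are lists $u_0\prec\dots\prec u_n$ in which all entries have length $|\gamma_0|$ and all first-block entries equal $\gamma_0$.

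*Proof.* An automaton checks that the separators are aligned and that each $\bullet$ of $u$ faces a $\bullet$ of $v$. It remembers whether the current block of $v$ is the first, the second or a later one in the current block of $u$. This suffices to check (P2) and, using an automaton for $T$, (P3). Irreflexivity follows from (P2).

For transitivity, let $u\prec v\prec z$. Conditions (P1) and (P2) clearly hold for $(u,z)$. Let $B$ be a block of $u$, and let $B'$ be the first block of $v$ inside $B$. By (P2), $B'$ contains at least two blocks of $z$. Hence the first two blocks $C',C''$ of $z$ inside $B$ are also the first two inside $B'$.

On $B'$ the entries of $u$ and $v$ agree. Therefore $u(k)=v(k)=z(k)$ for $k\in C'$, and $(u(k),z(k))=(v(k),z(k))\in T$ for $k\in C''$. Thus $u\prec z$.

(a) Let $B_0$ be the first block of $u_0$, and let $B_{i+1}$ be the second block of $u_{i+1}$ inside $B_i$. Pick $k\in B_n$. Then $k$ lies in every $B_i$, so $u_0(k),\dots,u_n(k)$ is a walk by (P3).

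(b) Use $2^n$ entries, indexed by $\beta\in\{0,1\}^n$ in lexicographic order. In $u_i$, put two indices in the same block when their first $i$ bits agree, and set
$$u_i(\beta)=\gamma_{\beta_1+\dots+\beta_i}.$$
Each block of $u_i$ splits into two blocks of $u_{i+1}$. The entries are unchanged in the first and advance by one step in the second. Hence $u_i\prec u_{i+1}$. In the first block of $u_i$ we have $\beta_1=\dots=\beta_i=0$, so its entries equal $\gamma_0$. ∎

For $n=2$, the chain in (b) is
$$\begin{aligned}
u_0&={\bullet}\gamma_0\;{\circ}\gamma_0\;{\circ}\gamma_0\;{\circ}\gamma_0,\\
u_1&={\bullet}\gamma_0\;{\circ}\gamma_0\;{\bullet}\gamma_1\;{\circ}\gamma_1,\\
u_2&={\bullet}\gamma_0\;{\bullet}\gamma_1\;{\bullet}\gamma_1\;{\bullet}\gamma_2.
\end{aligned}$$

Now fix a deterministic Turing machine $U$ with one two-way infinite tape, blank $\square$ and initial state $\iota$, whose halting problem on inputs $w\in\{0,1\}^+$ is $\Sigma^0_1$-complete. Write a configuration as a finite window of the tape, with the state placed before the scanned cell.

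From now on, $T$ consists of the steps of $U$ in which the head stays inside the window. This relation is regular and length-preserving. Let $D_w$ be the regular set of lists whose first-block entries all lie in $\square^*\iota w\square^*$.

**Lemma 6.** The chains of $(D_w,\prec)$ have bounded size if and only if $U$ halts on $w$.

*Proof.* If $U$ halts after $n$ steps, every walk from $\square^*\iota w\square^*$ has at most $n$ steps. By Lemma 5(a), every chain in $D_w$ has at most $n+1$ elements.

If $U$ does not halt, then $\square^a\iota w\square^b$ starts a walk with $n$ steps whenever $a,b\ge n$. Lemma 5(b) gives a chain of $n+1$ elements in $D_w$. ∎

### Proof of Theorem 4

For each $k$, the existence of a chain or clique of size $k$ is first-order expressible, hence decidable. Regular colourings and recognizable separators can be enumerated, and each candidate can be checked. So all four problems are in $\Sigma^0_1$.

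Let $E$ be the restriction of $\prec$ to $D_w$, and let $G$ be the graph $(D_w,E\cup E^{-1})$. By Lemma 6, it suffices to show that the following are equivalent:

1. $E$ has chains of bounded size;
2. $G$ has cliques of bounded size;
3. $G$ is regularly colourable;
4. some recognizable relation contains $E$ and is disjoint from the identity.

(1)⇔(2). The cliques of $G$ are the chains of $E$.

(1)⇒(3). As in Mirsky's theorem, let $H_i$ be the set of $u$ such that the largest chain with maximum $u$ has $i$ elements. Each $H_i$ is a first-order definable antichain, hence regular. Finitely many of them cover $D_w$.

(3)⇒(4). For colour classes $H_i$, take $\bigcup_{i\ne j}H_i\times H_j$.

(4)⇒(1). Let $\bigcup_{i=1}^k A_i\times B_i$ be a separator. A chain with more than $2^k$ elements contains $u\prec v$ that lie in exactly the same sets $B_i$. Some $A_i\times B_i$ contains $(u,v)$. It then contains $(u,u)$, a contradiction. ∎

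## 3. The lower bounds on infinite words

Let $\Omega$ be the alphabet of lists together with two *delimiters* $\#_0,\#_1$. Positions in infinite words are numbered from $0$. We write $x[J]$ for the factor of $x$ on an interval $J$.

A *frame* of $x\in\Omega^\omega$ is the interval strictly between two consecutive occurrences of delimiters. Frames are finite: the suffix after a last delimiter is not a frame. Let $X_w$ be the set of $x$ with $x[J]\in D_w$ for every frame $J$.

Write $x\sqsubset y$ if the following hold.

- **(L1)** The words $x$ and $y$ have their delimiters at the same positions.
- **(L2)** They differ, and at their first difference $p$, the word $x$ has $\#_0$ and $y$ has $\#_1$.
- **(L3)** For every frame $J$ to the right of $p$, we have $x[J]\prec y[J]$.

Let $\sqsubseteq$ be the union of $\sqsubset$ and equality.

**Lemma 7.** The relation $\sqsubseteq$ is a partial order. Its restriction to $X_w$ is recognized by a deterministic safety automaton computable from $w$. Moreover:

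- **(a)** If $U$ halts on $w$, every chain in $X_w$ is finite.
- **(b)** Otherwise, $X_w$ contains a chain isomorphic to $(\{0,1\}^\omega,\le_{\rm lex})$.

*Proof.* Antisymmetry follows from (L2). For transitivity, suppose $x\sqsubset y$ and $y\sqsubset z$, with first differences $p$ and $p'$. Then $p\neq p'$, because $y$ has $\#_1$ at $p$ and $\#_0$ at $p'$. So $x$ and $z$ first differ at $\min(p,p')$, with the letters required by (L2).

Let $J$ be a frame to the right of that position. Each of the pairs $(x[J],y[J])$ and $(y[J],z[J])$ is equal or related by $\prec$, and at least one is related by $\prec$. Hence $x[J]\prec z[J]$. Condition (L1) is clear, so $x\sqsubset z$.

The automaton remembers whether a difference has occurred. It blocks if the delimiters are misaligned or if the first difference is not $(\#_0,\#_1)$. After each delimiter it starts complete deterministic automata for $D_w$ on both components. If a difference has occurred, it also starts one for $\prec$. It inspects their verdicts only at the next delimiter, and blocks if one rejects. Its run is infinite exactly on the required pairs.

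(a) Suppose $C\subseteq X_w$ is an infinite chain. All its members have the same delimiter positions, and any two differ at one of these positions. So there are infinitely many delimiters.

Take any $n$ members of $C$ and a frame to the right of all their pairwise first differences. On that frame they form a chain of size $n$ in $D_w$. Since $n$ is arbitrary, $U$ does not halt on $w$, by Lemma 6.

(b) For each $m\ge1$, choose a chain of size $2^m$ in $D_w$. Index it increasingly as $(u_\beta)_{\beta\in\{0,1\}^m}$, using the lexicographic order. Its members have equal length. For $\alpha\in\{0,1\}^\omega$, put
$$x_\alpha=\#_{\alpha_1}u_{\alpha_1}\;\#_{\alpha_2}u_{\alpha_1\alpha_2}\;\#_{\alpha_3}u_{\alpha_1\alpha_2\alpha_3}\cdots\in X_w .$$
Suppose $\alpha<_{\rm lex}\alpha'$, with first difference at bit $m$. Then $x_\alpha$ and $x_{\alpha'}$ first differ at the $m$-th delimiter, and their lists in all later frames are related by $\prec$. Thus $x_\alpha\sqsubset x_{\alpha'}$. ∎

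### Proof of hardness in Theorem 1(a)–(c)

The lexicographic order on $\{0,1\}^\omega$ has size continuum. It has both infinite ascending and infinite descending sequences. By Lemma 7, each of the following is therefore equivalent to "$U$ does not halt on $w$":

- $(X_w,\sqsubseteq)$ has an infinite clique;
- $(X_w,\sqsubseteq)$ is not well-founded;
- its comparability graph has an infinite clique;
- its comparability graph has an uncountable clique;
- its comparability graph has a clique of size continuum.

For recurrent reachability, add a new least element $\bot^\omega$ to the strict order $(X_w,\sqsubset)$. Start at $\bot^\omega$ and let $L$ contain all words. The relation is transitive, and the instance is positive exactly when $X_w$ has an infinite ascending sequence. ∎

### Proof of Theorem 1(d)

For $c\in\{\iota,0,1\}^\omega$, let $X(c)$ consist of the words $x\in\Omega^\omega$ such that:

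- every frame of $x$ holds a list;
- every first-block entry of such a list has the form $\square^a\iota v\square^b$, with $v\in\{0,1\}^+$ and $b\ge1$;
- for each such entry, the word $\iota v\iota$ occurs in $c$, starting at the position that the entry's $\iota$ has in $x$.

The last condition is a letter-by-letter comparison, so "$x\in X(c)$" is ω-regular in $(x,c)$. Define
$$R=\{(x,y,c): x,y\in X(c),\ x\sqsubset y\}.$$
This is a fixed ω-regular relation, and every $R_c$ is a strict partial order.

Put $c_w=(\iota w)^\omega$. Then $X(c_w)\subseteq X_w$. So if $U$ halts on $w$, then $c_w\notin\mathrm{Ram}(R)$.

Suppose $U$ does not halt on $w$. In Lemma 7(b), the chain for frame $m$ can be built by Lemma 5(b) from $\gamma_0=\square^a\iota w\square^b$, for any sufficiently large $a$ and $b$. Make these choices frame by frame. First choose $a$ so that the position of the frame's first $\iota$ is divisible by $|w|+1$. Then choose $b$ so that $|\gamma_0|+1$ is divisible by $|w|+1$.

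Now the $\iota$ of every first-block entry is aligned with an $\iota$ of $c_w$. So all $x_\alpha$ lie in $X(c_w)$, and $c_w\in\mathrm{Ram}(R)$.

Membership of periodic words in an ω-regular language is decidable. Hence $\mathrm{Ram}(R)$ is not ω-regular. ∎

## 4. A normal form and the matching upper bound

Fix an NBA $\mathcal A$ for $R\subseteq\Sigma^\omega\times\Sigma^\omega\times\Gamma^\omega$, with states $Q$, initial state $q_0$ and accepting states $F$.

**We assume from now on that every $R_c$ is irreflexive.** Removing the diagonal costs one extra bit in the state and does not change $\mathrm{Ram}(R)$. It preserves openness and countability. It also preserves co-transitivity, since the union of a transitive relation with the identity is transitive. Under this assumption, the members of a clique are automatically distinct.

### Types

The *type* $\tau$ of a nonempty finite word over $\Sigma\times\Sigma\times\Gamma$ consists of two relations on $Q$:

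- $p\xrightarrow{\tau}q$ if $\mathcal A$ has a run on the word from $p$ to $q$;
- $p\xrightarrow{\tau}_F q$ if some such run enters a state of $F$.

Under concatenation, types form a computable finite semigroup $S$.

A sequence of types $\tau_0,\tau_1,\dots$ is *accepting* if there is a path $q_0\xrightarrow{\tau_0}q_1\xrightarrow{\tau_1}\cdots$ in which infinitely many arrows are $F$-arrows. For any factorization of an infinite word into nonempty finite words, the word is accepted exactly when the sequence of types is accepting. Multiplying out finite groups of consecutive types does not affect acceptance. We therefore write sequences as products, such as $\rho\tau^\omega$.

We use two standard facts about an idempotent type $\tau$.

- **(I1)** If $p\xrightarrow{\tau}p'$, then $p\xrightarrow{\tau}q\xrightarrow{\tau}q\xrightarrow{\tau}p'$ for some $q$.
- **(I2)** If $\rho\tau^\omega$ is accepting, then $q_0\xrightarrow{\rho}p\xrightarrow{\tau}q\xrightarrow{\tau}_Fq$ for some $p,q$.

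For (I1), write $\tau=\tau^{|Q|+2}$ and take a repeated inner state. For (I2), take a state occurring infinitely often on an accepting path.

### The normal form

**Lemma 8.** Let $c\in\mathrm{Ram}(R)$. There are an infinite clique $(x_i)_{i\ge1}$ of $R_c$, a word $y\in\Sigma^\omega$, a partition of the positions into consecutive nonempty finite intervals $I_0,I_1,\dots$, and types $\pi,g,t,f,s,e,d$ with the following properties. Here $\langle u,v\rangle_m$ denotes the type of $(u,v,c)$ on $I_m$.

- **(N1)** $x_i[I_m]=y[I_m]$ whenever $m<i$, and $\langle y,y\rangle_0=\pi$.
- **(N2)** For all $m\ge1$,
$$\begin{aligned}
&\langle y,y\rangle_m=g,\qquad \langle x_m,y\rangle_m=t,\\
&\langle x_i,y\rangle_m=f,\qquad\langle x_i,x_m\rangle_m=s,\qquad \langle x_i,x_i\rangle_m=d&&(i<m),\\
&\langle x_i,x_j\rangle_m=e&&(i<j<m).
\end{aligned}$$
- **(N3)** The types $g,f,e,d$ are idempotent, and $\pi g=\pi$, $\;gt=t=tf$, $\;fs=s=se$.

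*Proof.* By compactness, an infinite clique has a subsequence converging to some word $y$. So we can choose a clique $(v_n)_{n\ge1}$ in which $v_n$ agrees with $y$ on $[0,n)$.

We now use each positive integer both as an index and as a position. Colour each set $\{n_1<n_2<n_3<n_4\}$ by the table of types of $(u,u',c)$ on $[n_k,n_l)$. Here $1\le k<l\le4$, and $u,u'$ run through the five words $v_{n_1},\dots,v_{n_4},y$. There are finitely many colours, so Ramsey's theorem gives an infinite homogeneous set $H$.

For $a,b,p,p'\in H$, each of the following types on $[p,p')$ is then independent of the numbers chosen. When fewer than four numbers occur, add larger elements of $H$ to see this.

| Type | Words | Order of the numbers |
|---|---|---|
| $g$ | $(y,y,c)$ | $p<p'$ |
| $t$ | $(v_a,y,c)$ | $p<a<p'$ |
| $f$ | $(v_a,y,c)$ | $a<p<p'$ |
| $s$ | $(v_a,v_b,c)$ | $a<p<b<p'$ |
| $e$ | $(v_a,v_b,c)$ | $a<b<p<p'$ |
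| $d$ | $(v_a,v_a,c)$ | $a<p<p'$ |

Choose the numbers far apart in $H$ and split $[p,p')$ at another element of $H$. This shows that $g,f,e,d$ are idempotent. Splitting before or after $a$ in the second row gives $gt=t=tf$. Splitting before or after $b$ in the fourth row gives $fs=s=se$.

Enumerate $H$ as $p_0<p_1<r_1<p_2<r_2<\cdots$. Set $x_i=v_{r_i}$, $I_0=[0,p_1)$, and $I_m=[p_m,p_{m+1})$ for $m\ge1$. Let $\pi=\langle y,y\rangle_0$.

Property (N1) holds because $p_i<r_i$, and (N2) follows from the table. Finally, $I_0$ ends with $[p_0,p_1)$, on which $(y,y,c)$ has type $g$. Hence $\pi g=\pi$. ∎

For $i<j$, the sequence of types of $(x_i,x_j,c)$ is
$$\pi\,g^{i-1}\,t\,f^{j-i-1}\,s\,e^\omega. \tag{$*$}$$
It multiplies out to $\pi ts\,e^\omega$, which is therefore accepting.

### A description of $\mathrm{Ram}(R)$

Call $\theta=(\pi,g,t,f,s,e)\in S^6$ *good* if $\pi g=\pi$, $tf=t$, and $\pi ts\,e^\omega$ is accepting. This is decidable.

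Let $K_\theta$ be the set of $z\in\Gamma^+$ such that $(b,b,z)$ has type $\pi$ for some $b\in\Sigma^{|z|}$. For $m\ge1$, let $L_{\theta,m}$ be the set of $z\in\Gamma^+$ for which there are $b,u_1,\dots,u_m\in\Sigma^{|z|}$ such that:

- $(b,b,z)$ has type $g$, and $(u_m,b,z)$ has type $t$;
- $(u_i,b,z)$ has type $f$, and $(u_i,u_m,z)$ has type $s$, for $i<m$;
- $(u_i,u_j,z)$ has type $e$, for $i<j<m$.

These languages are regular, and automata for them are computable from $\mathcal A$, $\theta$ and $m$.

**Proposition 9.**
$$\mathrm{Ram}(R)=\bigcup_{\theta\text{ good}}K_\theta\,L_{\theta,1}\,L_{\theta,2}\,L_{\theta,3}\cdots.$$

*Proof.* The inclusion from left to right follows from Lemma 8, by cutting $c$ along the intervals $I_m$.

Conversely, let $c=c_0c_1\cdots$, where $c_0\in K_\theta$ has witness $b_0$, and $c_m\in L_{\theta,m}$ has witnesses $b_m,u^{(m)}_1,\dots,u^{(m)}_m$. Put
$$x_i=b_0\cdots b_{i-1}\,u_i^{(i)}u_i^{(i+1)}u_i^{(i+2)}\cdots.$$
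For $i<j$, the sequence of types of $(x_i,x_j,c)$ is $(*)$. It is accepting because $\theta$ is good. So $(x_i)$ is an infinite clique of $R_c$. ∎

### Proof of the upper bounds in Theorem 1

By Proposition 9, $\mathrm{Ram}(R)$ is nonempty exactly when
$$\bigvee_{\theta\text{ good}}\bigl(K_\theta\ne\emptyset\ \wedge\ \forall m\ge1\colon L_{\theta,m}\ne\emptyset\bigr).$$
This is a computable finite disjunction of $\Pi^0_1$ conditions. So the infinite clique problem is in $\Pi^0_1$.

A partial order is well-founded exactly when its converse has no infinite clique. So well-foundedness is in $\Sigma^0_1$.

For an instance $(E,L,x_1)$ of recurrent reachability, we argue as in [4]. The relation
$$E'=\{(x,y)\in E:(x_1,x)\in E,\ x\in L\}$$
is effectively ω-regular. The instance is positive exactly when $E'$ has a loop $(x,x)$ or an infinite clique. Indeed, the members of a witnessing sequence that come after $x_1$ and lie in $L$ either repeat or form an infinite clique of $E'$. The converse is immediate. Existence of a loop is decidable, so the problem is in $\Pi^0_1$. This completes the proof of Theorem 1. ∎

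## 5. Elimination in logarithmic space

Proposition 9 uses $m+1$ words in the $m$-th factor. We show that three words per factor suffice in the cases of Theorem 2.

A *certificate* for $c$ consists of a factorization $c=c_0c_1\cdots$ into nonempty finite words, states $q,r,r'$, a word $b_0\in\Sigma^{|c_0|}$, and words $a_m,b_m,b'_m\in\Sigma^{|c_m|}$ for $m\ge1$. An arrow labelled $(u_m,v_m)$ denotes a run on $(u_m,v_m,c_m)$.

We require $q_0\xrightarrow{(b_0,b_0)}q$ and one of the following two conditions.

**(A)** For all $m\ge1$,
$$q\xrightarrow{(b_m,b_m)}q,\quad q\xrightarrow{(b'_m,b_m)}r,\quad r\xrightarrow{(a_m,b_m)}r,\quad r\xrightarrow{(a_m,b'_m)}r',\quad r'\xrightarrow{(a_m,a_m)}_Fr'.$$

**(B)** For all $m\ge1$ and both $p\in\{q,r\}$,
$$p\xrightarrow{(a_m,a_m)}p,\quad p\xrightarrow{(b_m,b_m)}p,\quad q\xrightarrow{(a_m,b_m)}r,\quad r\xrightarrow{(a_m,b_m)}_Fr.$$

**Lemma 10.** If $c$ has a certificate, then $c\in\mathrm{Ram}(R)$.

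*Proof.* In case (A), put
$$v_i=b_0\cdots b_{i-1}\,b'_i\,a_{i+1}a_{i+2}\cdots\qquad(i\ge1).$$
For $i<j$, the given runs concatenate to an accepting run on $(v_i,v_j,c)$. It moves from $q$ to $r$ in factor $i$, and from $r$ to $r'$ in factor $j$.

In case (B), let $v_i$ start with $b_0$. For $m\ge1$, let its $m$-th factor be $a_m$ if $2^i$ divides $m$, and $b_m$ otherwise. For $i<j$, each factor of $(v_i,v_j)$ after the initial one is $(a_m,a_m)$, $(b_m,b_m)$ or $(a_m,b_m)$. The last form occurs infinitely often. Move from $q$ to $r$ at its first occurrence, and visit $F$ at each later occurrence. This is an accepting run.

In both cases $(v_i)$ is an infinite clique of $R_c$. ∎

**Lemma 11.** If $c\in\mathrm{Ram}(R)$ and $R_c$ is open, countable or co-transitive, then $c$ has a certificate.

*Proof.* Take the data of Lemma 8.

**Step 1: if $\pi ts\,d^\omega$ is accepting, there is a certificate of kind (A).**

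Since $\pi ts=\pi gtfs$, fact (I2) gives
$$q_0\xrightarrow{\pi}p_1\xrightarrow{g}p_2\xrightarrow{t}p_3\xrightarrow{f}p_4\xrightarrow{s}p_5\xrightarrow{d}r'\xrightarrow{d}_Fr'.$$
Apply (I1) to the $g$-arrow and the $f$-arrow, obtaining states $q$ and $r$. By (N3),
$$q_0\xrightarrow{\pi}q,\quad q\xrightarrow{g}q,\quad q\xrightarrow{t}r,\quad r\xrightarrow{f}r,\quad r\xrightarrow{sd}r',\quad r'\xrightarrow{d}_Fr'.$$

Factor $c$ along the intervals $J_m=I_{2m}\cup I_{2m+1}$. Let $b_m=y[J_m]$ for $m\ge0$. For $m\ge1$, let
$$a_m=x_1[J_m],\qquad b'_m=x_{2m}[I_{2m}]\;x_1[I_{2m+1}].$$
The pair $(b_0,b_0)$ has type $\pi g=\pi$. By (N2), the five pairs in (A) have the types $gg=g$, $tf=t$, $ff=f$, $sd$ and $dd=d$, in that order. So (A) holds.

**Step 2: if $R_c$ is open or countable, Step 1 applies.**

For $n\ge3$, let $z_n$ agree with $x_2$ on $I_0,\dots,I_n$ and with $x_1$ afterwards. The sequence of types of $(x_1,z_n,c)$ is $\pi ts\,e^{n-2}d^\omega$. Since $se=s$,
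$$(x_1,z_n)\in R_c\iff \pi ts\,d^\omega\text{ is accepting}. \tag{$**$}$$

Suppose $R_c$ is open. We have $(x_1,x_2)\in R_c$, and $z_n$ converges to $x_2$. So $(x_1,z_n)\in R_c$ for large $n$, and Step 1 applies.

Suppose $R_c$ is countable. For $m\ge4$ we have $\langle x_1,x_3\rangle_m=e=\langle x_2,x_3\rangle_m$. So replacing $x_1$ by $x_2$ on any set of these intervals gives a word $x$ with $(x,x_3)\in R_c$. If $x_1$ and $x_2$ differed on every such interval, this would give uncountably many pairs in $R_c$. Hence they agree on some $I_m$ with $m\ge4$, and so $e=d$. Since $\pi ts\,e^\omega$ is accepting, Step 1 applies.

**Step 3: if $R_c$ is co-transitive and Step 1 does not apply, there is a certificate of kind (B).**

Co-transitivity says that if $(u,v)\in R_c$, then for every $z$ we have $(u,z)\in R_c$ or $(z,v)\in R_c$. Put $z=z_3$. By $(**)$, $(x_1,z)\notin R_c$. Since $(x_1,x_2)\in R_c$, it follows that $(z,x_2)\in R_c$.

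Let $\rho$ be the type of $(x_2,x_2,c)$ on $I_0\cup\dots\cup I_3$. Its last factor is $d$, so $\rho d=\rho$. Let $z'$ agree with $x_1$ on the intervals $I_m$ with odd $m\ge5$, and with $x_2$ elsewhere.

By co-transitivity again, $(z,z')\in R_c$ or $(z',x_2)\in R_c$. The corresponding sequences of types are
$$\rho(ed)^\omega\qquad\text{and}\qquad\rho(de)^\omega=\rho d\,(ed)^\omega.$$
In either case, $\rho(ed)^\omega$ is accepting.

Choose $k\ge1$ such that $(ed)^k$ is idempotent, and put $\eta=d(ed)^k$. Since $dd=d$,
$$\eta\eta=d\eta=\eta d=\eta .$$
In $\rho\eta^\omega$, the leading $d$ of each $\eta$ is absorbed by the preceding factor. So $\rho\eta^\omega$ is accepting as well. By (I2), there are states with
$$q_0\xrightarrow{\rho}p\xrightarrow{\eta}p'\xrightarrow{\eta}_Fp'.$$

Write each $\eta$-arrow as a $d$-arrow followed by an $\eta$-arrow, and apply (I1) to the $d$-arrows. This gives states $q,r$ with
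$$p\xrightarrow{d}q\xrightarrow{d}q\xrightarrow{\eta}p',\qquad p'\xrightarrow{d}r\xrightarrow{d}r\xrightarrow{\eta}p'.$$
Consequently,
$$q_0\xrightarrow{\rho}q,\quad q\xrightarrow{d}q,\quad r\xrightarrow{d}r,\quad q\xrightarrow{\eta}r,\quad r\xrightarrow{\eta}_Fr .$$
The last arrow comes from $r\xrightarrow{\eta}p'\xrightarrow{\eta}_Fp'\xrightarrow{d}r$.

Let the initial factor be $I_0\cup\dots\cup I_3$, and let $b_0$ be $x_2$ on this interval. Divide the remaining intervals into consecutive groups of $2k+1$. On the $m$-th group, let $a_m$ follow $x_1$ throughout. Let $b_m$ follow $x_1,x_2,x_1,\dots,x_2,x_1$ on the successive intervals.

Then $(b_0,b_0)$ has type $\rho$. The pairs $(a_m,a_m)$ and $(b_m,b_m)$ have type $d$, and $(a_m,b_m)$ has type $d(ed)^k=\eta$. So (B) holds. ∎

### Proof of Theorem 2

The automaton $\mathcal B$ reads $c$ and guesses a certificate letter by letter. In the initial factor it simulates one run of $\mathcal A$. It then stores the kind of certificate and the states $q,r,r'$.

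In each later factor it simulates the five runs of (A) or the six runs of (B). One bit records the required visit to $F$. When it guesses that a letter ends the factor, it checks the target states and this bit, and restarts the simulations. Its accepting states mark the restarts. Thus it accepts exactly the words that have a certificate.

Each transition of $\mathcal B$ is specified by a constant number of bits, states and transitions of $\mathcal A$, subject to equality tests on states and letters and membership tests in $F$. So $\mathcal B$ is computable in logarithmic space. Lemmas 10 and 11 give its correctness.

Nonemptiness of NBAs is in NL, which gives the upper bounds for the infinite clique problem. For hardness, take an instance of directed reachability. Label each edge with all pairs of letters from $\{0,1\}$, make the source initial, and make the target an accepting sink. The resulting relation is full if the target is reachable and empty otherwise. Both relations are open and co-transitive. The countable case inherits hardness from finite words [2, 4]. ∎

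**Recovering the finite-word theorem.** Pad all words with $\bot^\omega$ and apply Theorem 2. Then convert $\mathcal B$ into a finite-word automaton as in [4]. After the input ends, simulate the padding transitions by ε-moves, and accept once the number of visits to accepting states exceeds the number of states. This takes logarithmic space. The ε-moves that [4] allows in the input automaton cause no difficulty, since $\mathcal B$ can simulate them in one run at a time.

### Proof of Corollary 3

Let $\le$ be a quasi-order with domain $D=\{x:x\le x\}$. Put
$$E=\{(x,y):x\in D\text{ and }x\not\le y\}.$$
The complement of $E$ extends $\le$ by placing all words outside $D$ in one bottom class. So $E$ is co-transitive.

The infinite cliques of $E$ are exactly the sequences in $D$ with $x_i\not\le x_j$ for all $i<j$. Hence $\le$ is a well-quasi-order exactly when $E$ has no infinite clique.

An NBA for $E$ is computable in logarithmic space from a deterministic parity automaton for $\le$. From an NBA it is computable in polynomial space, with exponential output size, by Büchi complementation [14]. Theorem 2 and NL = coNL give the upper bounds.

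For hardness, we reduce from universality of $L\subseteq\Sigma^\omega$. This is NL-hard for deterministic automata and PSPACE-hard for NBAs. On $\Sigma^\omega\times\{0,1\}^\omega$, let $x\le y$ if $x=y$ or the first component of $y$ lies in $L$. This is a quasi-order, and an automaton of the same kind for it is computable in logarithmic space.

If $L$ is universal, then $\le$ is the full relation, which is a well-quasi-order. If $u\notin L$, then $\{u\}\times\{0,1\}^\omega$ is an infinite antichain. ∎
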